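\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of single-point gradient blow-up for a Hamilton-Jacobi equation with $p$-Laplacian diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Attouchi and Souplet proved that, for $q>p>2$, the equation $u_t=\Delta_pu+|\nabla u|^q$ in a planar domain has solutions whose gradient blows up at exactly one boundary point. We give a short proof of their theorem. Near the other points of the flat boundary we show that $u_t\le\Lambda|u_x|$, so that the solution is dominated by a translate of itself at an earlier time. This inequality and the localization of the singular set both follow from the maximum principle and one identity for the linearized operator.
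\end{abstract}

\section{Introduction}

\subsection{Problem and main result}

Let $q>p>2$ and $\mu>0$, and write $\Delta_pu=\dv(|\nabla u|^{p-2}\nabla u)$. We are concerned with the singular set of solutions of
\begin{equation}\label{pb}
\left\{
\begin{array}{ll}
u_t=\Delta_pu+|\nabla u|^q &\quad\text{in }\Omega\times(0,T),\\
u=\mu y &\quad\text{on }\partial\Omega\times(0,T),\\
u(\cdot,0)=u_0 &\quad\text{in }\Omega.
\end{array}\right.
\end{equation}
The standing assumptions on the domain are the following, where $L_1,L_2>0$ and $\gamma\in(0,1)$:
\begin{align}
&\text{$\Omega\subset\R^2$ is a bounded domain of class $C^{2+\gamma}$;}\label{H1}\\
&\text{$(-L_1,L_1)\times(0,2L_2)\subset\Omega\subset\{y>0\}$;}\label{H2}\\
&\text{each nonempty horizontal section of $\Omega$ is an interval centered at $x=0$.}\label{H3}
\end{align}
Condition \eqref{H3} says that $\Omega$ is symmetric and convex in the $x$-direction. We set $\Omega_+=\Omega\cap\{x>0\}$ and $Q_T=\Omega\times(0,T)$, and we take $u_0$ in
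$$\mathcal V_\mu=\bigl\{u_0\in C^1(\overline\Omega);\ u_0\ge\mu y\text{ in }\Omega,\ u_0=\mu y\text{ on }\partial\Omega\bigr\}.$$
The solution $u$ exists up to a maximal time $T=T_{max}(u_0)$, and its gradient becomes unbounded if $T<\infty$ (see Section~\ref{sec2}). In that case, $GBUS(u_0)$ denotes the set of $P\in\overline\Omega$ such that $\nabla u$ is unbounded on $(\Omega\cap B_r(P))\times(T-r,T)$ for every small $r>0$.

For linear diffusion ($p=2$), Li and Souplet \cite{LS} constructed solutions for which this set is a single point. Porretta and Souplet \cite{PS} found the final profile of some of these solutions, and Esteve \cite{Es} treated boundaries of nonconstant curvature. For $p>2$, well-posedness, blow-up and Bernstein-type estimates are due to Attouchi \cite{At}. Single-point blow-up for $p>2$ is the following theorem of Attouchi and Souplet \cite[Theorem~1.1]{AS}.

\begin{theor}\label{main}
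Let $q>p>2$ and assume \eqref{H1}--\eqref{H3}. Let $\rho\in(0,L_1)$.

\smallskip
(i) There is $\mu_0=\mu_0(p,q,\Omega,\rho)>0$ such that, for each $\mu\in(0,\mu_0]$, one can find $u_0\in\mathcal V_\mu\cap C^2(\overline\Omega)$ whose solution satisfies
\begin{align}
&T<\infty\quad\text{and}\quad GBUS(u_0)\subset[-\rho,\rho]\times\{0\},\label{P1}\\
&u(-x,y,t)=u(x,y,t)\quad\text{in }Q_T,\label{P2}\\
&u_x\le0\quad\text{in }\Omega_+\times(0,T),\label{P3}\\
&u_y\ge\mu/2\quad\text{in }Q_T.\label{P4}
\end{align}

(ii) Whenever $\mu>0$ and $u_0\in\mathcal V_\mu$ are such that \eqref{P1}--\eqref{P4} hold, we have
$$GBUS(u_0)=\{(0,0)\}.$$
\end{theor}

The proofs of single-point blow-up in \cite{LS,AS,Es} adapt a device of Friedman and McLeod \cite{FM}. In \cite{AS} one shows that $u_x+kxy^{-\nu}u^\alpha\le0$ for suitable $k,\nu,\alpha$, and concludes with a nondegeneracy lemma. This takes a long computation, in which $u_{yy}$ must be eliminated by means of the equation. It also requires Bernstein-type estimates and a parabolic version of Serrin's corner lemma. We are not aware of another proof for $p>2$.

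The purpose of this paper is to prove Theorem~\ref{main} without any of these tools. We use only local well-posedness and standard facts on uniformly elliptic and parabolic equations, namely classical solvability, the weak maximum principle and the interior Harnack inequality. The case $\mu=0$, left open in \cite{AS}, is not treated here.

\subsection{Outline of proof}

Steps (a)--(c) give assertion (i), and steps (c)--(e) give assertion (ii).

\smallskip
(a) \emph{Monotonicity} (Section~\ref{sec3}). Properties \eqref{P2}--\eqref{P4} follow by comparing $u$ with a stationary barrier and with its own reflections and translates.

\smallskip
(b) \emph{Finite-time blow-up} (Section~\ref{sec4}). For concentrated data, a weighted integral of $u$ satisfies $I'\ge cI^q-C$.

\smallskip
(c) \emph{An identity, and localization} (Section~\ref{sec5}). Let $\cL$ be the linearization of the equation at $u$. If $X$ is a holomorphic vector field, then $\cL(X\cdot\nabla u)$ is an explicit expression containing no second derivatives of $u$. Taking for $X$ a translation, a dilation and a rotation, we turn gradient bounds on the boundary into bounds inside $\Omega$.

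\smallskip
(d) \emph{The inequality $u_t+\Lambda u_x\le0$} (Section~\ref{sec7}). The field $X=i(z-a)^2$, with $z=x+iy$, produces a barrier for $\cL$ near $(a,0)$. Since $u_t$ is bounded and $\cL u_t=\cL u_x=0$, one application of the maximum principle gives $u_t+\Lambda u_x\le0$ near $(a,0)$ up to time $T$, for small $a>0$.

\smallskip
(e) \emph{Conclusion.} By (d), $u$ is nonincreasing along the lines $x=x_0+\Lambda t$. Following these lines back to a fixed time $t_1<T$ gives $u\le Cy$. Hence the gradient is bounded on the boundary away from the origin, and (c) applies.

\smallskip
Several ideas are borrowed. Step (a) and the shape of the initial data follow \cite{AS}. Step (b) is a localized form of the test function argument of \cite{So,At}. For $p=2$ and convex domains, dilations were used to bound directional derivatives in \cite[Section~3]{AS2}, following Lasry and Lions \cite{LL}. The identity in (c) is the infinitesimal form of the classical rule for conformal changes of variables. The scheme of (d), with one quadratic barrier for each point under study, is modeled on directional monotonicity lemmas for obstacle problems; see Caffarelli \cite{Ca} and, in the parabolic case, \cite[Section~6]{SUW}. What appears to be new is the barrier itself and the use of a space-time monotonicity direction to exclude gradient blow-up.

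\section{Well-posedness, comparison and regularity}\label{sec2}

Let $\omega\subset\R^2$ be bounded and open. Weak solutions (subsolutions, supersolutions) in $\omega\times(0,\tau)$ are understood to be continuous on the closure, with $\nabla v\in L^\infty$ and $v_t\in L^2_{loc}$, and to satisfy the equation (inequality) in the sense of distributions.

\begin{prop}[{\cite[Theorem~1.1]{At}}]\label{wp}
For $u_0\in\mathcal V_\mu$ there are a maximal $T\in(0,\infty]$ and a unique function $u$ which is a weak solution of \eqref{pb} in $Q_\tau$ for all $\tau<T$. If $T<\infty$, then $\|\nabla u(\cdot,t)\|_\infty\to\infty$ as $t\to T$.
\end{prop}

We also use the \emph{comparison principle} \cite[Proposition~2.1]{At}: if a subsolution $v_1$ and a supersolution $v_2$ satisfy $v_1\le v_2$ on the parabolic boundary of $\omega\times(0,\tau)$, then $v_1\le v_2$ inside. No smoothness of $\omega$ is needed. Indeed, for $\eps>0$ the function $w=(v_1-v_2-\eps)_+$ vanishes near the parabolic boundary. Testing with it and setting $G=|\nabla v_1|+|\nabla v_2|$, we get
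$$\frac12\int_\omega w^2(t)+c\int_0^t\!\!\int_\omega G^{p-2}|\nabla w|^2\le C\int_0^t\!\!\int_\omega G^{q-1}|\nabla w|\,w.$$
Since $G$ is bounded, $G^{q-1}\le CG^{(p-2)/2}$, and the inequalities of Young and Gronwall give $w=0$. As $\mu y$ is a subsolution, we have in particular
\begin{equation}\label{low}
u\ge\mu y\quad\text{in }Q_T.
\end{equation}

\begin{prop}\label{reg}
If \eqref{P4} holds, then $u\in C^{2,1}(\overline\Omega\times(0,T))\cap C^\infty(Q_T)$.
\end{prop}

\begin{proof}
Fix $\tau<T$. On $Q_\tau$ the values of $|\nabla u|^2$ lie in a compact interval of $(0,\infty)$. Choose smooth functions $g,f$ on $[0,\infty)$, equal to $s^{(p-2)/2}$ and $s^{q/2}$ on that interval and constant for large $s$, with $g>0$ and $g'\ge0$. Then $u$ is a weak solution of the uniformly parabolic equation
$$v_t=\dv\bigl(g(|\nabla v|^2)\nabla v\bigr)+f(|\nabla v|^2).$$
By the classical theory \cite[Chapter~V]{LSU}, this equation, with the data of \eqref{pb}, has a solution $v\in C(\overline{Q_\tau})\cap C^{2,1}(\overline\Omega\times(0,\tau])\cap C^\infty(Q_\tau)$ with bounded gradient. The comparison argument above, with $G$ replaced by $1$, gives $u=v$.
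\end{proof}

Finally, we recall the Harnack inequality for equations in divergence form.

\begin{prop}[Aronson and Serrin \cite{ArS}]\label{har}
Let $\omega$ be an open rectangle, $E\subset\omega$ a compact set, and $0<s_1<s_2<T<\infty$. Let $w\ge0$ solve $w_t=\dv(A\nabla w)+B\cdot\nabla w$ in $\omega\times(0,T)$, where $A$ and $B$ are bounded and $A$ is uniformly positive definite. Then, for some constant $C$,
$$\sup_Ew(\cdot,s_1)\le C\inf_{E\times[s_2,T)}w.$$
\end{prop}

\section{Preliminary estimates: a barrier and monotonicity}\label{sec3}

{\bf Notation.} Repeated indices are summed, and $e_2=(0,1)$. For $\xi\ne0$ let
$$\cA(\xi)=|\xi|^{p-2}I+(p-2)|\xi|^{p-4}\xi\otimes\xi$$
be the Jacobian matrix of $\xi\mapsto|\xi|^{p-2}\xi$, so that $\Delta_pw=\tr(\cA(\nabla w)D^2w)$. For $b\in(0,L_1)$ we introduce the compact set
$$\Gamma_b=\partial\Omega\setminus\bigl((-b,b)\times\{0\}\bigr).$$
We fix an even function $\varphi\in C_c^\infty(-1,1)$, nonincreasing on $[0,\infty)$ and equal to $1$ on $[-\frac12,\frac12]$.

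\begin{lem}\label{bar}
Let $\rho\in(0,L_1)$. There are $\mu_0>0$ and $W\in C^2(\overline\Omega)$, depending only on $p,q,\Omega,\rho$, such that
$$W>0\ \text{ in }\Omega\cup\bigl([-\tfrac\rho2,\tfrac\rho2]\times\{0\}\bigr),\qquad W=0\ \text{ on }\Gamma_\rho,\qquad|\nabla W|\le\tfrac12,$$
and such that $\mu(y+W)$ is a supersolution of the equation for all $\mu\in(0,\mu_0]$.
\end{lem}

\begin{proof}
By \cite[Theorem~6.14]{GT}, there is $V\in C^2(\overline\Omega)$ with
$$-V_{xx}-(p-1)V_{yy}=1\ \text{ in }\Omega,\qquad V=\varphi(x/\rho)\varphi(y/L_2)\ \text{ on }\partial\Omega,$$
and $V>0$ in $\Omega$ by the maximum principle. The equation reads $\tr(\cA(e_2)D^2V)=-1$. By continuity of $\cA$ we may fix $\lambda>0$ so small that $W=\lambda V$ satisfies $|\nabla W|\le1/2$ and
$$\Delta_p(y+W)=\lambda\tr\bigl(\cA(e_2+\lambda\nabla V)D^2V\bigr)\le-\lambda/2.$$
For small $\mu$, the function $\bar u=\mu(y+W)$ then satisfies $-\Delta_p\bar u\ge\lambda\mu^{p-1}/2\ge(2\mu)^q\ge|\nabla\bar u|^q$.
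\end{proof}

\begin{lem}\label{mon}
Let $\rho,\mu_0,W$ be as in Lemma~\ref{bar} and $\mu\in(0,\mu_0]$. Let $u_0=\mu y+v_0$, where $v_0\in C_c^\infty(\Omega)$ is even in $x$ and satisfies
\begin{equation}\label{data}
0\le v_0\le\mu W,\qquad x\,\partial_xv_0\le0,\qquad\partial_yv_0\ge-\mu/2.
\end{equation}
Then \eqref{P2}--\eqref{P4} hold, and $|\nabla u|\le2\mu$ on $\Gamma_\rho\times(0,T)$.
\end{lem}

\begin{proof}
Property \eqref{P2} follows from uniqueness. By \eqref{low} and comparison with $\mu(y+W)$,
\begin{equation}\label{sand}
0\le v:=u-\mu y\le\mu W\quad\text{in }Q_T.
\end{equation}

Let $h>0$. In $\Omega\cap\{x>h\}$ we have $|2h-x|\le x$, so $u^*(x,y,t)=u(2h-x,y,t)$ is defined there by \eqref{H3}, and it solves the equation. We have $u\le u^*$ at $t=0$ by \eqref{data}, on $\partial\Omega$ by \eqref{low}, and trivially on $\{x=h\}$. Hence $u\le u^*$ for every $h>0$, which gives \eqref{P3}.

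Next let $\omega=\{P\in\Omega;\ P+he_2\in\Omega\}$. We claim that the two solutions $u(P,t)+\mu h/2$ and $u(P+he_2,t)$ are ordered in $\omega\times(0,T)$, in the sense that
\begin{equation}\label{trans}
v(P,t)\le v(P+he_2,t)+\mu h/2.
\end{equation}
It suffices to check this on the parabolic boundary. At $t=0$ it holds because $v_0$, extended by zero, satisfies $\partial_yv_0\ge-\mu/2$ in $\R^2$. If $P\in\partial\omega\cap\partial\Omega$, it holds because $v(P,t)=0$. If $P\in\partial\omega\cap\Omega$, then $P+he_2\in\partial\Omega$. The first point $P'$ of $\partial\Omega$ vertically above $P$ then lies in $\Gamma_\rho$, within distance $h$ of $P$, so that
$$v(P,t)\le\mu\bigl(W(P)-W(P')\bigr)\le\mu h/2.$$
This proves \eqref{trans}, hence \eqref{P4}.

Proposition~\ref{reg} now applies. Since $v=0$ on $\partial\Omega$ and $W=0$ on $\Gamma_\rho$, \eqref{sand} gives $|\nabla v|\le\mu|\nabla W|\le\mu/2$ on $\Gamma_\rho\times(0,T)$.
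\end{proof}

\section{Finite-time blow-up for concentrated data}\label{sec4}

\begin{lem}\label{bu}
Let $\kappa=(q-p)/(q-p+1)$. There is $C_1=C_1(p,q)>0$ with the following property. If $0<\eps<\min(L_1,L_2)$, if $u_0\in\mathcal V_\mu$ satisfies
\begin{equation}\label{big}
u_0\ge C_1\eps^\kappa\quad\text{in }(-\eps/2,\eps/2)\times(\eps,2\eps),
\end{equation}
and if \eqref{P4} holds, then $T<\infty$.
\end{lem}

\begin{proof}
Suppose that $T=\infty$ and set $\theta=(2q-p)/(q-p+1)$. The function
$$w(x,y,t)=\eps^{-\kappa}u(\eps x,\eps y,\eps^\theta t)$$
is a nonnegative classical solution of the same equation in $S\times(0,\infty)$, where $S=(-1,1)\times(0,2)$, and it vanishes for $y=0$. Put
$$\phi=(1-x^2)\,y\,(2-y),\qquad\zeta=\phi^{p-1},\qquad I(t)=\int_Sw\zeta.$$
We have $0<\phi\le1$ and $|\nabla\zeta|\le C\zeta/\phi$ in $S$, and $\int_S\phi^{-s}<\infty$ for all $s<1$. In this proof, $c$ and $C$ depend only on $p,q$. Integration by parts and Young's inequality give
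$$I'\ge\int_S\bigl(|\nabla w|^q-C|\nabla w|^{p-1}\phi^{-1}\bigr)\zeta\ge\frac12\int_S|\nabla w|^q\zeta-C\int_S\phi^{\,p-1-\frac q{q-p+1}}.$$
The last exponent equals $(p-1)\kappa-1>-1$, so the last integral is finite. Since $w=0$ for $y=0$, H\"older's inequality gives
$$I\le\int_Sw\le2\int_S|w_y|\le2\Bigl(\int_S|\nabla w|^q\zeta\Bigr)^{1/q}\Bigl(\int_S\phi^{-\frac{p-1}{q-1}}\Bigr)^{1-1/q},$$
and the last integral is finite because $p<q$. Therefore $I'\ge cI^q-C$ for all $t>0$. By \eqref{big}, $I(0)\ge cC_1$. If $C_1$ is large, $I$ becomes infinite in finite time, which is a contradiction.
\end{proof}

\section{The linearized operator and localization of the singular set}\label{sec5}

In this section we assume $T<\infty$, \eqref{P2} and \eqref{P4}, so that Proposition~\ref{reg} applies. Define
$$\cL w=w_t-\dv\bigl(\cA(\nabla u)\nabla w\bigr)-q|\nabla u|^{q-2}\nabla u\cdot\nabla w.$$
This operator is parabolic, with smooth coefficients in $Q_T$ and no zero order term. Hence it obeys the weak maximum principle in $D\times(t_0,t_1]$, for $D\subset\Omega$ open and $0<t_0<t_1<T$. Differentiating the equation gives
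$$\cL u_t=\cL u_x=0.$$
Since $u_t=0$ on $\partial\Omega$, there is $K>0$ such that
\begin{equation}\label{ut}
|u_t|\le K\quad\text{in }\overline\Omega\times[T/2,T).
\end{equation}

The next identity is the main computation of the paper. We identify a vector field $X=(X_1,X_2)$ with the function $X_1+iX_2$ of $z=x+iy$.

\begin{lem}\label{id}
Let $X$ be holomorphic and let $\sigma=\operatorname{Re}X'(z)$. Then
\begin{equation}\label{conf}
\cL(X\cdot\nabla u)=-\sigma\bigl(pu_t+(q-p)|\nabla u|^q\bigr)-(p-2)|\nabla u|^{p-2}\nabla u\cdot\nabla\sigma.
\end{equation}
\end{lem}

\begin{proof}
The Cauchy-Riemann equations give $\partial_iX_j+\partial_jX_i=2\sigma\delta_{ij}$ and $\Delta X_j=0$. Let $w=X_ju_j$ and $F=|\nabla u|^{p-2}\nabla u$. Then $w_i=X_ju_{ij}+(\partial_iX_j)u_j$ and $(\partial_iX_j)u_iu_j=\sigma|\nabla u|^2$. It follows that
\begin{align*}
q|\nabla u|^{q-2}\nabla u\cdot\nabla w&=X\cdot\nabla\bigl(|\nabla u|^q\bigr)+q\sigma|\nabla u|^q,\\
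\bigl(\cA(\nabla u)\nabla w\bigr)_i&=X_j\partial_jF_i+(\partial_iX_j)F_j+(p-2)\sigma F_i.
\end{align*}
Taking the divergence in the second line, we obtain
\begin{align*}
\dv\bigl(\cA(\nabla u)\nabla w\bigr)&=X\cdot\nabla(\dv F)+(\partial_jX_i+\partial_iX_j)\partial_iF_j+(p-2)\dv(\sigma F)\\
&=X\cdot\nabla(\Delta_pu)+p\sigma\Delta_pu+(p-2)F\cdot\nabla\sigma.
\end{align*}
Since $w_t=X\cdot\nabla(\Delta_pu+|\nabla u|^q)$, we find $\cL w=-\sigma(p\Delta_pu+q|\nabla u|^q)-(p-2)F\cdot\nabla\sigma$. Substituting $\Delta_pu=u_t-|\nabla u|^q$ yields \eqref{conf}.
\end{proof}

\begin{lem}\label{loc}
Let $b\in(0,L_1)$ and assume that $\nabla u$ is bounded on $\Gamma_b\times(0,T)$. Then there is $M>0$ such that
\begin{equation}\label{glob}
|u_x|+\bigl(y+(|x|-b)_+\bigr)u_y\le M\quad\text{in }Q_T.
\end{equation}
In particular, $GBUS(u_0)\subset[-b,b]\times\{0\}$.
\end{lem}

\begin{proof}
Only times $t>T/2$ need to be considered. Apply \eqref{conf} with $X=z$, for which $\sigma=1$, and with $X=i(z-b)$, for which $\sigma=0$. In view of \eqref{ut} and $q>p$, each of the functions
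$$\pm u_x,\qquad xu_x+yu_y-pKt,\qquad(x-b)u_y-yu_x$$
satisfies $\cL w\le0$ in $\Omega\times(T/2,T)$. They are bounded at $t=T/2$ and on $\Gamma_b\times(T/2,T)$. On the rest of the boundary they are nonpositive, because there $y=u_x=0$, $x<b$ and $u_y>0$. By the maximum principle they are bounded above. Thus $|u_x|$, $yu_y$ and $(x-b)u_y$ are bounded above, and \eqref{glob} follows from \eqref{P2}. Since $u_y>0$, the last assertion is a consequence of \eqref{glob}.
\end{proof}

\section{Construction of the initial data: proof of Theorem~\ref{main}(i)}

Let $\mu_0$ and $W$ be given by Lemma~\ref{bar}, and let $\mu\in(0,\mu_0]$. For $0<\eps\le\min(\rho/2,L_2/4)$, set $u_0=\mu y+v_0$, where
$$v_0(x,y)=C_1\eps^\kappa\,\varphi(x/\eps)\,\varphi(y/L_2)\bigl(1-\varphi(y/\eps)\bigr),\qquad(x,y)\in\overline\Omega.$$
Then $v_0\in C_c^\infty(\Omega)$ is nonnegative and even in $x$, $x\,\partial_xv_0\le0$, and \eqref{big} holds. The support of $v_0$ lies in $[-\rho/2,\rho/2]\times[0,L_2]$, where $W$ has a positive minimum. Moreover, since $1-\varphi(y/\eps)$ is nondecreasing for $y>0$,
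$$v_0\le C_1\eps^\kappa\qquad\text{and}\qquad\partial_yv_0\ge-C_1\eps^\kappa L_2^{-1}\|\varphi'\|_\infty.$$
As $\kappa>0$, condition \eqref{data} holds for small $\eps$.

Lemma~\ref{mon} now gives \eqref{P2}--\eqref{P4}, together with a gradient bound on $\Gamma_\rho$. Lemma~\ref{bu} gives $T<\infty$, and Lemma~\ref{loc} with $b=\rho$ completes \eqref{P1}.\hfill$\square$

\section{Space-time monotonicity and single-point gradient blow-up}\label{sec7}

From now on $u$ is any solution satisfying \eqref{P1}--\eqref{P4}. Fix $b\in(\rho,L_1)$. By \eqref{P1} and compactness, $\nabla u$ is bounded on $\Gamma_b\times(0,T)$. Lemma~\ref{loc} therefore gives
\begin{equation}\label{M}
|u_x|+yu_y\le M\quad\text{in }\overline\Omega\times(0,T).
\end{equation}
We also fix an arbitrary $r\in(0,L_1/4)$. The goal is the following estimate.

\begin{prop}\label{key}
There are $\eta\in(0,L_2)$ and $\Lambda>0$ such that
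$$u_t+\Lambda u_x\le0\quad\text{in }[2r,3r]\times(0,\eta)\times[3T/4,T).$$
\end{prop}

The proof takes place in a thin rectangle $D=(r,4r)\times(0,\eta)$. The strict negativity of $u_x$ takes care of the top side, and a barrier takes care of the rest of the parabolic boundary.

\subsection{Strict monotonicity away from the boundary}

\begin{lem}\label{top}
For each $\eta\in(0,L_2)$ there is $c_0>0$ such that
$$u_x\le-c_0\quad\text{on }[r,4r]\times\{\eta\}\times[T/2,T).$$
\end{lem}

\begin{proof}
First, $u>\mu y$ in $Q_T$. Otherwise, by \eqref{low}, $u-\mu y$ would have an interior minimum. At that point $u_t=0$, $\nabla u=\mu e_2$ and $D^2u\ge0$, and the equation would give $0\ge\mu^q$.

By \eqref{H3}, the set $\Omega_+\cap\{y=\eta\}$ is a segment, and $u=\mu y$ at its right endpoint. It therefore contains a point $P$ with $u_x(P,T/4)<0$. Choose a compact subsegment $E$ containing $P$ and $[r,4r]\times\{\eta\}$, and an open rectangle $\omega$ with $E\subset\omega\subset\subset\Omega_+$. By \eqref{P4} and \eqref{M}, we have $\mu/2\le|\nabla u|\le C$ in $\omega\times(0,T)$. Hence Proposition~\ref{har} applies to the nonnegative solution $w=-u_x$ of $\cL w=0$, with $s_1=T/4$ and $s_2=T/2$.
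\end{proof}

\subsection{The barrier}

Let $\delta=(p-2)(\mu/2)^{p-1}>0$. For $a\in[2r,3r]$ and $s\in[3T/4,T)$, define
$$\Psi(x,y,t)=\bigl((x-a)^2-y^2\bigr)u_y-2(x-a)y\,u_x+\delta(s-t).$$

\begin{lem}\label{psi}
There are $\eta\in(0,L_2)$ and $m>0$, independent of $a$ and $s$, such that $\cL\Psi\ge0$ in $D\times(T/2,s]$ and such that, on $\overline D\times[T/2,s]$,
$$\Psi\ge-m\ \text{ everywhere},\qquad\Psi\ge0\ \text{ if }y=0,\qquad\Psi\ge m\ \text{ if }x\in\{r,4r\}\text{ or }t=T/2.$$
\end{lem}

\begin{proof}
We have $\Psi=X\cdot\nabla u+\delta(s-t)$ with $X=i(z-a)^2$, for which $\sigma=-2y$. By \eqref{conf}, \eqref{ut} and \eqref{P4},
$$\cL\Psi=2y\bigl(pu_t+(q-p)|\nabla u|^q\bigr)+2(p-2)|\nabla u|^{p-2}u_y-\delta\ \ge\ \delta-2pKy.$$
Since $|x-a|\le2r$ in $\overline D$, \eqref{P4} and \eqref{M} give
$$\Psi\ge\frac\mu2(x-a)^2+\delta(s-t)-(1+4r)My.$$
Note that $|x-a|\ge r$ if $x\in\{r,4r\}$, and that $s-t\ge T/4$ if $t=T/2$. It thus suffices to take $m=\frac12\min(\mu r^2/2,\,\delta T/4)$, and then $\eta$ so small that $2pK\eta\le\delta$ and $(1+4r)M\eta\le m$.
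\end{proof}

\subsection{Proof of Proposition~\ref{key}}

Take $\eta$ and $m$ from Lemma~\ref{psi}, then $c_0$ from Lemma~\ref{top}, and set $\Lambda=2K/c_0$. Fix $a\in[2r,3r]$ and $s\in[3T/4,T)$, and consider
$$J=u_t+\Lambda u_x-\frac Km\Psi.$$
This function is continuous on $\overline D\times[T/2,s]$ and satisfies $\cL J\le0$ in $D\times(T/2,s]$. It is nonpositive on the parabolic boundary:
\begin{itemize}
\item if $y=0$, then $u_t=u_x=0$ and $\Psi\ge0$;
\item if $x\in\{r,4r\}$ or $t=T/2$, then $u_t\le K$, $u_x\le0$ and $\Psi\ge m$;
\item if $y=\eta$, then $J\le K-\Lambda c_0+K=0$.
\end{itemize}
By the maximum principle, $J\le0$ in $D\times(T/2,s]$. At $x=a$ and $t=s$ we have $\Psi=-y^2u_y\le0$. Therefore $(u_t+\Lambda u_x)(a,y,s)\le0$ for $0<y<\eta$. Since $\eta$ and $\Lambda$ do not depend on $a$ or $s$, the proposition follows.\hfill$\square$

\subsection{Proof of Theorem~\ref{main}(ii)}

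Choose $t_1\in[3T/4,T)$ with $\Lambda(T-t_1)\le r$, and let $N=\|\nabla u(\cdot,t_1)\|_\infty<\infty$. Let $t\in[t_1,T)$ and $y\in(0,\eta)$. By Proposition~\ref{key}, the function
$$s\mapsto u\bigl(3r-\Lambda(t-s),y,s\bigr)$$
is nonincreasing on $[t_1,t]$. Together with \eqref{P2} and \eqref{P3}, this shows that, for $3r\le|x|<L_1$,
$$u(x,y,t)\le u(3r,y,t)\le u\bigl(3r-\Lambda(t-t_1),y,t_1\bigr)\le Ny.$$
Dividing by $y$ and letting $y\to0$, we get $|\nabla u(x,0,t)|=u_y(x,0,t)\le N$ for these $x$ and $t$. Since $\nabla u$ is also bounded for $t\le t_1$ and on $\Gamma_b\times(0,T)$, it is bounded on $\Gamma_{3r}\times(0,T)$. Lemma~\ref{loc} yields
$$GBUS(u_0)\subset[-3r,3r]\times\{0\}.$$
As $r$ is arbitrarily small, $GBUS(u_0)\subset\{(0,0)\}$. Finally, $GBUS(u_0)$ is nonempty, by Proposition~\ref{wp} and the compactness of $\overline\Omega$.\hfill$\square$

\end{document}
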